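\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^{n-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathcal U}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{\bf Universal bounds, symmetry and refined asymptotics for singular solutions to the critical $p$-Laplace equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider positive weak solutions of
\[
-\Delta_pu=u^{p^*-1}\quad\text{in }\Omega\setminus Z,
\]
where $1<p<n$, $p^*=\frac{np}{n-p}$, and $Z$ is any closed set of zero $p$-capacity. By comparing a concentrating solution with a single bubble, we prove the sharp bound $u\le C\dist(\cdot,Z)^{-\frac{n-p}p}$, together with a form of it whose constant depends only on $n$ and $p$. This extends Yang's recent estimate for one singular point. We then classify the behavior at infinity in exterior domains, and show that a global singular solution has all the symmetries that fix its compact singular set pointwise. Finally, we show that near an isolated singularity a solution approaches its Fowler profile at the optimal rate $O(|x|)$, identify the next term, and expand to all orders.
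\end{abstract}

\section{Introduction}
This paper concerns the positive weak solutions of
\begin{equation}\label{eq:main}
-\Delta_pu=u^{p^*-1}\quad\text{in }\Omega\setminus Z,
\end{equation}
where $\Delta_pu=\diver(|\nabla u|^{p-2}\nabla u)$, $1<p<n$ and $p^*=\frac{np}{n-p}$. Here $\Omega\subset\R^n$ is a domain and $Z\subset\Omega$ is a relatively closed set of zero $p$-capacity, for instance a submanifold of dimension at most $n-p$. We write $r=|x|$, $\theta=x/|x|$ and
\[
a=\frac{n-p}p,\qquad b=\frac{n-p}{p-1},\qquad q=p^*-1,\qquad p'=\frac p{p-1}.
\]
The equation comes from the sharp Sobolev inequality. The extremals of that inequality are, after normalization, the \emph{bubbles} $\mu^a\U(\mu(x-x_0))$ with $\mu>0$ and $x_0\in\R^n$, where
\[
\U(x)=(1+\gamma_{n,p}|x|^{p'})^{-a},\qquad \gamma_{n,p}=b^{-1}n^{-1/(p-1)}.
\]
The model singular solutions are the \emph{Fowler solutions}. These are the radial solutions $U=r^{-a}V(\log r)$ in $\R^n\setminus\{0\}$ with $V$ positive and periodic, the constant $V=a^a$ included.

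For $p=2$, Caffarelli, Gidas and Spruck \cite{CGS} proved that a solution with a nonremovable isolated singularity is asymptotic to a Fowler solution, and that it agrees with its spherical mean up to a factor $1+O(|x|)$. Korevaar, Mazzeo, Pacard and Schoen \cite{KMPS} found the next term, and Han, Li and Li \cite{HLL} found all the others. Chen and Lin \cite{CL95} extended the upper bound to singular sets of zero capacity; see \cite{DY} for recent work in this direction. For the symmetry of solutions with such singular sets, see \cite{CL95,Sci}. Conformal invariance and reflection arguments underlie this theory.

For $p\ne2$ there is no Kelvin transform, and the corresponding results are very recent. Zhang \cite{Zhang} classified the entire solutions and proved a Schoen-type Harnack inequality; Le \cite{Le} treated anisotropic norms. Yang \cite{Yang} then studied $Z=\{0\}$. He proved that $u\le C(u)|x|^{-a}$, that global singular solutions are radial, and that $u=U(1+o(1))$ for a Fowler solution $U$ if the singularity is nonremovable. The subcritical range was settled by Xu and Yang \cite{XY}. We strengthen each of the three theorems of \cite{Yang}.

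By a \emph{solution} in an open set $D$ we mean a positive $u\in W^{1,p}_{\loc}(D)$ with $\int|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi=\int u^q\varphi$ for all $\varphi\in C_c^\infty(D)$.

\begin{theorem}[Universal upper bound]\label{thm:upper}
There is a constant $C=C(n,p)$ with the following property. Let $u$ be a solution of \eqref{eq:main}, and put $d(x)=\dist(x,Z\cup\partial\Omega)$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $\Omega\neq\R^n$ and $\liminf_{x\to\zeta}u(x)\ge m>0$ for all $\zeta\in\partial\Omega$, then
\[
u(x)\le C\max\big\{d(x)^{-a},\ m^{1-p}\dist(x,\partial\Omega)^{p-n}\big\}\qquad\text{in }\Omega\setminus Z.
\]
\item If $\Omega=\R^n$, then either $u$ is a bubble, or $Z\neq\varnothing$ and $u\le Cd^{-a}$ in $\R^n\setminus Z$.
\end{enumerate}
In particular, a solution in $B_2\setminus Z$ has $m:=\inf_{B_1\setminus Z}u>0$ and satisfies
\begin{equation}\label{eq:local}
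u(x)\le C\big(\dist(x,Z)^{-\frac{n-p}p}+1+m^{1-p}\big)\qquad\text{in }B_{1/2}\setminus Z.
\end{equation}
\end{theorem}

For $Z=\{0\}$, estimate \eqref{eq:local} is the upper bound of \cite[Theorem~1.1]{Yang}, now with an explicit dependence on $u$. For $Z=\varnothing$ it gives $m\le C$, and hence Zhang's inequality $m^{p-1}\sup_{B_{1/2}}u\le C$ for the pure power. For general $Z$ it is the quasilinear version of the Chen--Lin estimate.

Both terms in (i) are sharp. The second is attained by concentrating bubbles. The first is attained by the solutions $c\,\dist(x,\R^k)^{-a}$, where $0\le k<a$ and $c^{p/a}=a^{p-1}(a-k)$. The capacity assumption cannot simply be dropped: if $Z$ contains a sequence of small spheres, one may place an arbitrarily high bubble inside each of them.

The proof in \cite{Yang} analyzes the minima of $u$ on spheres centered at the singular point. We prove instead that a solution close to a bubble on a large ball cannot lie well above that bubble on $\partial\Omega$. The set $Z$ then enters only through the comparison principle. Normalizing the difference from a bubble and invoking nondegeneracy is a familiar device for $p=2$; see \cite{CL98,HJWXZ}. For general $p$, nondegeneracy in a weighted energy space is due to Pistoia and Vaira \cite{PV}. We need a version under a one-sided pointwise bound, and two explicit barriers let us avoid linearizing at the center of the bubble and at infinity.

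\begin{theorem}[Symmetry of global singular solutions]\label{thm:sym}
Let $Z$ be compact, and let $u$ be a solution in $\R^n\setminus Z$ that is not a bubble. Let $\Sigma$ be an open half-space disjoint from $Z$, and let $x^\Sigma$ be the reflection of $x$ in $\partial\Sigma$. Then
\[
u(x)\le u(x^\Sigma)\qquad\text{for all $x\in\Sigma$ with $x^\Sigma\notin Z$}.
\]
Consequently $u$ is invariant under every isometry of $\R^n$ that fixes $Z$ pointwise.
\end{theorem}

For example, solutions with two singular points are axially symmetric. Nothing is assumed at infinity, and all $1<p<n$ are allowed. The case of one point is \cite[Theorem~1.2]{Yang}, which we apply to blow-down limits in order to start the moving planes. Moving planes were used for singular solutions of $p$-Laplace equations in bounded domains in \cite{EMS}, and for subcritical equations under an integrability condition at infinity in \cite{EMSV}.

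To state the asymptotic results, let
\[
\beta=\min\Big\{2,\sqrt{\tfrac{n+p}{p-1}}\Big\}>1\quad\text{if }3p\neq n+4,
\]
and let $\beta$ be any number in $(1,2)$ if $3p=n+4$.

\begin{theorem}[Refined asymptotics at an isolated singularity]\label{thm:asym}
Let $u$ be a solution in $B_1\setminus\{0\}$ with a nonremovable singularity. There are a Fowler solution $U$ and a vector $\xi\in\R^n$ such that, as $r\to0$,
\begin{equation}\label{eq:refined}
u(x)=U(r)+U'(r)\Lambda(r)\,\xi\cdot\theta+O(r^{\beta-a}),\qquad
\Lambda(r)=\int_0^r\frac{ds}{s^{n-1}|U'(s)|^p}\asymp r^2 .
\end{equation}
In particular $u(x)=U(|x|)(1+O(|x|))$. This rate is optimal: every Fowler solution occurs in \eqref{eq:refined} with some $\xi\ne0$. If $3p>n+4$, the exponent $\beta$ cannot be increased.
\end{theorem}

\begin{theorem}[Behavior at infinity]\label{thm:ext}
Let $u$ be a solution in $\{|x|>1\}$. As $|x|\to\infty$, either $|x|^bu(x)$ has a finite positive limit, or
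\[
u(x)=U(|x-x_0|)+O(|x|^{-a-\beta})
\]
for a Fowler solution $U$ and a point $x_0\in\R^n$.
\end{theorem}

For $p=2$, inversion exchanges the origin and infinity, and the second term in \eqref{eq:refined} is that of \cite{KMPS}. For $p\ne2$ the two problems are distinct. At a Fowler end we also obtain an expansion to every order, Theorem~\ref{thm:full}, by the scheme of \cite{HLL}. One part of the theory for $p=2$ is not reached here. We do not prove Theorem~\ref{thm:sym} for unbounded sets such as $Z=\R^k$, and so we do not obtain the asymptotic cylindrical symmetry of \cite{CL95}.

Solutions are locally $C^{1,\alpha}$, and locally bounded families of them are precompact in $C^1_\loc$; see \cite{DiB,Tol} and \cite[Section~2]{Zhang}. They are smooth where the gradient does not vanish. We use Harnack's inequality for $-\Delta_pw=c(x)w^{p-1}$ with $c$ bounded, the linear theory in \cite{GT}, and the following results.
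\begin{enumerate}[label=\textup{(\Alph*)},leftmargin=*]
\item \cite[Theorem~1.1]{Zhang} A solution in $\R^n$ with $u\le u(0)=1$ equals $\U$.
\item \cite[Lemma~2.3]{Yang} If $-\Delta_pw=\eps w^q$ in an annulus centered at $0$, with $\eps\geq0$, then
\[
\mathcal P_\eps(w)=\int_{\partial B_r}\Big[aw|\nabla w|^{p-2}w_r+r\Big(|\nabla w|^{p-2}w_r^2-\frac{|\nabla w|^p}p+\frac{\eps w^{p^*}}{p^*}\Big)\Big]
\]
does not depend on $r$. It vanishes if the equation holds in $B_r$.
\item \cite[Theorems~1.1 and~1.2]{Yang}, \cite{Franca} Near a nonremovable isolated singularity at $0$ one has $u\asymp r^{-a}$. A solution in $\R^n\setminus\{0\}$ with a nonremovable singularity is a Fowler solution $U$, and $U'<0$. In the variables $V=r^aU$ and $z=(-r^{a+1}U')^{p-1}$, as functions of $\log r$, the radial equation is
\begin{equation}\label{eq:ode}
\dot V=aV-z^{1/(p-1)},\qquad \dot z=V^q-az,
\end{equation}
with first integral $H=z^{p'}/p'-aVz+V^{p^*}/p^*=\mathcal P_1(U)/|\Sn|$. The Fowler solutions correspond to the equilibrium, where $H=E_*:=-a^n/n$, and to the closed orbits $H=E\in(E_*,0)$.
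\item \cite[Lemma~3.2]{Yang} A positive $p$-harmonic function in $\R^n\setminus\{0\}$ has the form $L+\kappa r^{-b}$ with $L,\kappa\ge0$.
\item \cite[Theorem~2.1]{CM} If $u\in W^{1,p}_\loc$ and $\Delta_pu\in L^2_\loc$, then $|\nabla u|^{p-2}\nabla u\in W^{1,2}_\loc$.
\end{enumerate}
Of these, Theorem~\ref{thm:upper} uses only (A) and (B).

Section~\ref{sec:upper} contains the proof of Theorem~\ref{thm:upper}. Section~\ref{sec:infty} establishes the dichotomy at infinity, which Section~\ref{sec:sym} uses to prove Theorem~\ref{thm:sym}. Theorems~\ref{thm:asym} and~\ref{thm:ext} are proved in Section~\ref{sec:asym}.

\section{The universal upper bound from the rigidity of the bubble}\label{sec:upper}
Set $\A(\xi)=|\xi|^{p-2}\xi$ and $\ell=q/(p-1)>1$.

\subsection{Comparison across the singular set}
We extend a solution of \eqref{eq:main} to $Z$ by taking its lower limit. The extension, still called $u$, is lower semicontinuous in $\Omega$, with values in $[0,\infty]$.

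\begin{lemma}\label{lem:weak}
Let $D\subset\Omega$ be open, and let $\varphi\in C^1(D)$ satisfy $-\Delta_p\varphi\le u^q$ weakly in $D\setminus Z$. If $\{\varphi>u+\eps\}\Subset D$ for every $\eps>0$, then $\varphi\le u$ in $D$.
\end{lemma}

\begin{proof}
Let $\psi=(\varphi-u-\eps)_+$, which is bounded and vanishes outside a compact set $K\subset D$. Since $K\cap Z$ has zero capacity, there are smooth $0\le\chi_j\le1$, equal to one near $K\cap Z$, with $\chi_j\to0$ in $W^{1,p}$ and almost everywhere. Put $\zeta_j=1-\chi_j$. Testing with $\psi\zeta_j^p$ gives
\[
\int_{\{\psi>0\}}\zeta_j^p\,(\A(\nabla\varphi)-\A(\nabla u))\cdot(\nabla\varphi-\nabla u)
\le C\int_{\{\psi>0\}}\zeta_j^{p-1}(1+|\nabla u|^{p-1})|\nabla\chi_j|.
\]
The left integrand is nonnegative and at least $\zeta_j^p(\frac12|\nabla u|^p-C)$. By Young's inequality, $\int_{\{\psi>0\}}\zeta_j^p|\nabla u|^p$ is bounded, so the right side tends to zero. Hence $\nabla\psi=0$ almost everywhere in $D\setminus Z$. Then $\nabla(\psi\zeta_j)\to0$ in $L^p$, and Poincar\'e's inequality gives $\psi=0$ in $D\setminus Z$. Let $\eps\to0$, and take lower limits at the points of $Z$.
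\end{proof}

The last hypothesis of the lemma holds when $D\Subset\Omega$, $\varphi\in C(\overline D)$ and $\varphi\le u$ on $\partial D$. Constants give the minimum principle. Comparison with $c(|x-x_0|^{-b}-\rho^{-b})$, on annuli around points $x_0\notin Z$, shows that $u>0$ on $Z$ as well. Thus $u$ has a positive minimum on each compact subset of $\Omega$.

\begin{lemma}\label{lem:strong}
Let $w$ be a solution in a domain $D\subset\Omega$, with $\nabla w\ne0$ and $w\le u$ in $D$. Then either $w<u$ in $D$ or $w\equiv u$ in $D$.
\end{lemma}

\begin{proof}
This is Hopf's argument. The contact set is relatively closed. If it is neither empty nor $D$, there is a ball with $B_{2\rho}(x_0)\Subset D$ such that $\overline B_\rho(x_0)$ contains exactly one contact point $x_1$, and $|x_1-x_0|=\rho$. In $B=B_{\rho/2}(x_1)$ let
\[
\varphi=w+\eps\big(e^{-K|x-x_0|^2}-e^{-K\rho^2}\big).
\]
The equation is smooth and uniformly elliptic near $w$ in $\overline B$. So for $K$ large and then $\eps$ small we have $-\Delta_p\varphi\le w^q\le u^q$ in $B$ and $\varphi<u$ on $\partial B$. Lemma~\ref{lem:weak} gives $\varphi+\delta\le u$ in $B$ for some $\delta>0$, which is false at $x_1$.
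\end{proof}

\subsection{Jacobi fields at radial solutions}
Let $U$ be a radial solution of $-\Delta_pU=\eps U^q$ in $\R^n\setminus\{0\}$, with $\eps\geq0$ and $U'<0$. A \emph{Jacobi field} is a solution of
\begin{equation}\label{eq:lin}
-\diver(D\A(\nabla U)\nabla\phi)=\eps qU^{q-1}\phi\qquad\text{in }\R^n\setminus\{0\}.
\end{equation}
Suppose that $u_j$ and $w_j$ solve $-\Delta_pw=\eps_jw^q$ with $\eps_j\to\eps$, and that both tend to $U$ in $C^1_\loc(\R^n\setminus\{0\})$. On any compact subset, and for large $j$, their difference solves
\begin{equation}\label{eq:diff}
-\diver(\mathbb B_j\nabla\phi)=c_j\phi,\qquad \mathbb B_j=\int_0^1D\A\big(\nabla w_j+s\nabla(u_j-w_j)\big)\,ds .
\end{equation}
The coefficients are uniformly elliptic, bounded in $C^\alpha$, and converge uniformly to those of \eqref{eq:lin}.

The component $f(r)$ of a Jacobi field along a spherical harmonic of degree $k$ satisfies
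\[
-(p-1)(r^{n-1}|U'|^{p-2}f')'+k(k+n-2)r^{n-3}|U'|^{p-2}f=\eps qr^{n-1}U^{q-1}f .
\]
By translation invariance, $U'$ solves this equation for $k=1$. Writing $f=|U'|F$, we get
\begin{equation}\label{eq:mode}
(WF')'=\sigma_kr^{-2}WF,\qquad W=r^{n-1}|U'|^p,\qquad \sigma_k=\frac{k(k+n-2)-(n-1)}{p-1}.
\end{equation}
For $k\ge1$ we have $\sigma_k\ge0$, so $|F|$ is a convex function of $s=\int_1^rW^{-1}$.

At the bubble, put $\psi_0=a\U+r\U'$ and $\psi_i=\partial_i\U$ for $1\le i\le n$.

\begin{lemma}\label{lem:jacobi}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Let $\phi\ge-C\U$ be a Jacobi field at $\U$ whose spherical mean is a multiple of $\psi_0$. Then $\phi$ is a linear combination of $\psi_0,\dots,\psi_n$.
\item Let $U$ be a Fowler solution, or $U=\kappa r^{-b}$ with $\kappa>0$. If $F$ is convex in $s$ and $0\le F\le Cr$, then $F\equiv0$. In particular, a Jacobi field with $|\phi|\le CU$ and zero spherical means vanishes.
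\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $|\psi_0|\le C\U$, the lower bound gives $\int_{\Sn}|\phi(r\theta)|\,d\theta\le C\U(r)$. So each component of degree $k\ge1$ has $|F|\le C\U/|\U'|\le C(r^{-1/(p-1)}+r)$. On the other hand,
\[
s\asymp-r^{-(n-1)-1/(p-1)}\quad(r\to0),\qquad s\asymp r^{b+2}\quad(r\to\infty).
\]
Thus $|F|$ is convex on the whole $s$-axis and is $o(|s|)$ at both ends, so it is constant. By \eqref{eq:mode}, this constant is zero for $k\ge2$.

(ii) Here $U\asymp r|U'|$. The variable $s$ has a finite limit as $r\to0$, and $s\ge cr^2$ for large $r$. A nonnegative convex function on a half-line which tends to zero at the endpoint and is $o(s)$ at infinity vanishes.
\end{proof}

\subsection{Rigidity near a bubble}

\begin{proposition}\label{prop:rigid}
Let $u_j$ be solutions in $\Omega_j\setminus Z_j$, where each compact subset of $\R^n$ lies in $\Omega_j\setminus Z_j$ for large $j$. Suppose that $u_j\to\U$ in $C^1_\loc(\R^n)$ and
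\begin{equation}\label{eq:bdry}
\liminf_{x\to\zeta}u_j(x)\ge3\,\U(\zeta)\qquad\text{for all }\zeta\in\partial\Omega_j .
\end{equation}
Then, for large $j$, $\Omega_j=\R^n$ and $u_j$ is a bubble.
\end{proposition}

\begin{proof}
\emph{Choice of the bubble.} The maps
\[
(\mu,y)\longmapsto\Big(\int_{B_1}\big(\mu^au_j(y+\mu x)-\U(x)\big)\psi_i(x)\,dx\Big)_{0\le i\le n}
\]
converge in $C^1$ near $(1,0)$. The limit vanishes at $(1,0)$, and its differential there is the Gram matrix of the $\psi_i$. So these maps have zeros $(\mu_j,y_j)\to(1,0)$. After the corresponding dilation and translation, we may assume that
\begin{equation}\label{eq:orth}
\int_{B_1}(u_j-\U)\psi_i=0,\qquad 0\le i\le n .
\end{equation}
Since $\mu_j^a\U(y_j+\mu_j\,\cdot)/\U\to1$ uniformly in $\R^n$, condition \eqref{eq:bdry} persists with $2$ in place of $3$.

\medskip\noindent\emph{A lower bound up to the boundary.} The flux $M(r)=r^{n-1}|\U'|^{p-1}$ increases to a finite limit. Fix $R>1$ such that $\eta:=1-M(R)/M(\infty)\le1/(2\ell)$, and put $\eps_j=\sup_{B_R}|u_j-\U|$. We claim that
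\begin{equation}\label{eq:lower}
u_j\ge(1-C\eps_j)\,\U\qquad\text{in }\Omega_j .
\end{equation}
This is clear in $B_R$. For the rest of $\Omega_j$, set
\[
\tau=\min\Big\{1,\min_{\partial B_R}(u_j/\U)^{p-1}\Big\},\qquad
\vartheta=\min\Big\{1,\inf_{\Omega_j\setminus B_R}(u_j/\U)^{p-1}\Big\}\in[0,\tau].
\]
Let $\varphi$ be the decreasing radial function on $\{r\geq R\}$ with $\varphi(\infty)=0$ and
\[
r^{n-1}|\varphi'|^{p-1}=\tau M(r)-(\tau-\vartheta^\ell)\big(M(r)-M(R)\big).
\]
Then $-\Delta_p\varphi=\vartheta^\ell\U^q\le u_j^q$ in $\Omega_j\setminus\overline B_R$. Since $0\le M(r)-M(R)\le\eta M(r)$, integration from infinity gives
\[
\big((1-\eta)\tau+\eta\vartheta^\ell\big)\U^{p-1}\le\varphi^{p-1}\le\tau\,\U^{p-1}.
\]
By the right inequality, $\{\varphi>u_j+\eps\}$ is bounded and stays away from $\partial B_R$ and $\partial\Omega_j$. Lemma~\ref{lem:weak} gives $\varphi\le u_j$. The left inequality and convexity now yield
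\[
\vartheta\ge(1-\eta)\tau+\eta\vartheta^\ell\ge(1-\eta)\tau+\eta\big(1-\ell(1-\vartheta)\big).
\]
As $\eta\ell\le\frac12$, we obtain $1-\vartheta\le2(1-\tau)\le C\eps_j$. This proves \eqref{eq:lower}.

\medskip\noindent\emph{An estimate at the center.} Let $\rho<1$ be such that $\U\ge\frac12$ in $B_\rho$. Put $N=\sup_{B_\rho}|u_j-\U|$ and $N_0=\sup_{\partial B_\rho}|u_j-\U|$. For large $j$ we have $N\le\frac14$ and $(1-2N)^q\U^q\le u_j^q\le(1+2N)^q\U^q$ in $B_\rho$. By the weak comparison principle, $u_j$ lies in $B_\rho$ between the two functions
\[
\U(\rho)\pm N_0+(1\pm2N)^\ell\big(\U-\U(\rho)\big).
\]
Hence $N\le N_0+CN(1-\U(\rho))$. Fixing $\rho$ small, we get $N\le2N_0$, and so
\begin{equation}\label{eq:center}
\sup_{\rho\le|x|\le R}|u_j-\U|\ge\eps_j/2 .
\end{equation}

\medskip\noindent\emph{Linearization.} Suppose that $\eps_j>0$ along a subsequence, and let $\phi_j=(u_j-\U)/\eps_j$. Then $|\phi_j|\le1$ in $B_R$, and $\phi_j\ge-C\U$ in $\Omega_j$. The Harnack inequality for \eqref{eq:diff}, applied to $\phi_j+C$, bounds $\phi_j$ on each compact annulus. So a subsequence converges in $C^1_\loc(\R^n\setminus\{0\})$ to a Jacobi field $\phi\ge-C\U$. By \eqref{eq:center}, $\phi\not\equiv0$. By \eqref{eq:orth} and dominated convergence, $\phi$ is orthogonal in $L^2(B_1)$ to every $\psi_i$.

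By (B), $\mathcal P_1(u_j)=\mathcal P_1(\U)=0$. Divide the difference of these fluxes on $\partial B_1$ by $\eps_j$, and let $j\to\infty$. If $\bar\phi$ denotes the spherical mean of $\phi$, the result is
\[
(p-1)|\U'|^{p-2}\psi_0\bar\phi'+\big(a|\U'|^{p-2}\U'+r\U^q\big)\bar\phi=0\qquad\text{at }r=1 .
\]
The radial equation and the identity $(p-1)(a+1)=n-1-a$ give
\[
(p-1)|\U'|^{p-2}\psi_0'=-a|\U'|^{p-2}\U'-r\U^q .
\]
So the Wronskian of $\bar\phi$ and $\psi_0$ vanishes at $r=1$. Both functions solve the equation of degree zero, hence $\bar\phi$ is a multiple of $\psi_0$. Lemma~\ref{lem:jacobi}(i) and the orthogonality give $\phi\equiv0$, a contradiction.

Therefore $\eps_j=0$ for large $j$. Then $u_j=\U$ in $B_R$, and $u_j\ge\U$ in $\Omega_j$ by \eqref{eq:lower}. Lemma~\ref{lem:strong} in $\Omega_j\setminus\{0\}$ gives $u_j\equiv\U$. The boundary condition forces $\partial\Omega_j=\varnothing$.
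\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}
Suppose that no constant works. Then there are solutions $u_j$ in $\Omega_j\setminus Z_j$ and balls $B_{2r_j}(x_j)\subset\Omega_j\setminus Z_j$ with $r_j^au_j(x_j)\to\infty$. Moreover, we may assume that one of the following holds for all $j$: either $\Omega_j=\R^n$ and $u_j$ is not a bubble, or $\Omega_j\ne\R^n$ and
\begin{equation}\label{eq:contra}
u_j(x_j)\,m_j^{p-1}D_j^{n-p}\to\infty,\qquad D_j=\dist(x_j,\partial\Omega_j).
\end{equation}
Let $\xi_j$ maximize $(r_j-|x-x_j|)^au_j(x)$ on $\overline B_{r_j}(x_j)$. Put
\[
A_j=u_j(\xi_j),\qquad \Gamma_j=(r_j-|\xi_j-x_j|)A_j^{1/a},\qquad v_j(y)=A_j^{-1}u_j(\xi_j+A_j^{-1/a}y).
\]
Then $A_j\ge u_j(x_j)$, $\Gamma_j\to\infty$, $v_j(0)=1$, and $v_j(y)\le(1-|y|/\Gamma_j)^{-a}$ in $B_{\Gamma_j}$. By (A), $v_j\to\U$ in $C^1_\loc(\R^n)$.

In the first case, Proposition~\ref{prop:rigid} is contradicted at once. In the second, let $\zeta$ be a boundary point of the rescaled domain. Then $|\zeta|\ge A_j^{1/a}D_j/2$, so $\U(\zeta)\le CA_j^{-p'}D_j^{-b}$. Hence
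\[
\frac{\liminf_{y\to\zeta}v_j(y)}{\U(\zeta)}\ge c\,m_jA_j^{1/(p-1)}D_j^b\longrightarrow\infty
\]
uniformly in $\zeta$, by \eqref{eq:contra}. Proposition~\ref{prop:rigid} gives $\Omega_j=\R^n$, again a contradiction.

Finally, \eqref{eq:local} is (i) with $\Omega=B_1$. We saw after Lemma~\ref{lem:weak} that $m>0$. \qed

\section{Classification of the behavior at infinity}\label{sec:infty}
The argument of this section adapts the proof of the removability criterion \cite[Theorem~3.1]{Yang} to exterior domains.

\begin{proposition}\label{prop:infty}
Let $u$ be a solution in $\{|x|>1\}$. One of the following holds.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item For some $\kappa>0$, $R^bu(R\,\cdot)\to\kappa r^{-b}$ in $C^1_\loc(\R^n\setminus\{0\})$ as $R\to\infty$.
\item $u\asymp r^{-a}$ near infinity, and every sequence $R_j\to\infty$ has a subsequence along which $R_j^au(R_j\,\cdot)$ converges in $C^1_\loc(\R^n\setminus\{0\})$ to a Fowler solution.
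\end{enumerate}
\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm:upper}(i) in $\{|x|>2\}$. Since $n-p>a$, it gives $u\le Cr^{-a}$ for $r\ge4$, that is, $u^{q-p+1}\le Cr^{-p}$. Let $\bar u$ be the spherical mean of $u$, and put
\[
h(R)=R^a\bar u(R),\qquad w_R=u(R\,\cdot)/\bar u(R).
\]
Then $-\Delta_pw_R=h(R)^{p/a}w_R^q$. By Harnack's inequality, as $R\to\infty$ the functions $w_R$ are locally bounded above and away from zero. So they are precompact in $C^1_\loc(\R^n\setminus\{0\})$. If $\liminf_{R\to\infty}h>0$, then (ii) follows from (C).

Suppose that $\liminf h=0$. The identity $\mathcal P_1(u)=h(R)^p\,\mathcal P_{h(R)^{p/a}}(w_R)$ first shows that $\mathcal P_1(u)=0$. It then shows that $\mathcal P_0(w)=0$ for every limit $w$ of $w_{R_j}$ with $R_j\to\infty$ and $h(R_j)\to0$. By (D), $w=L+\kappa r^{-b}$ with $L+\kappa=1$, and
\[
\mathcal P_0(w)=-a|\Sn|(b\kappa)^{p-1}L .
\]
So $w=1$ or $w=r^{-b}$. Accordingly, $R_jh'(R_j)/h(R_j)$ tends to $a$ or to $a-b$.

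It follows that there are $\delta,R_0>0$ such that $h'(R)\ne0$ whenever $R\ge R_0$ and $h(R)\le\delta$. Choose $R_1>R_0$ with $h(R_1)<\min\{\delta,h(R_0)\}$. If $h'(R_1)>0$, then $h$ would be increasing on $[R_0,R_1]$, which is impossible. So $h'(R_1)<0$, and $h$ decreases to zero on $[R_1,\infty)$. This excludes the limit $w=1$. Hence $w_R\to r^{-b}$, and $u\le C_\eps r^{-b+\eps}$ for each $\eps>0$.

As $bq>n$, the function $u^q$ is integrable near infinity. The flux
\[
-\int_{\partial B_R}|\nabla u|^{p-2}u_r=\big(|\Sn|+o(1)\big)\big(bR^b\bar u(R)\big)^{p-1}
\]
is therefore increasing, bounded and eventually positive. So $R^b\bar u(R)$ has a finite positive limit, and (i) holds.
\end{proof}

\section{Global symmetry without growth assumptions}\label{sec:sym}
Let $u$ be as in Theorem~\ref{thm:sym}, and choose coordinates with $\Sigma=\{x_n>0\}$. For $\lambda>0$ put
\[
\Sigma_\lambda=\{x_n>\lambda\},\qquad u_\lambda(x)=u(x',2\lambda-x_n),\qquad D_\lambda=\{x\in\Sigma_\lambda:u(x)>u_\lambda(x)\}.
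\]
We shall show that every $D_\lambda$ is empty. Let $\nu=b$ in case (i) of Proposition~\ref{prop:infty} and $\nu=a$ in case (ii), and write $u^R=R^\nu u(R\,\cdot)$. The limits of $u^R$ as $R\to\infty$ are radial functions $U$ of the kind considered in Lemma~\ref{lem:jacobi}(ii), and $U\asymp r^{-\nu}$. In particular, $\nabla u\ne0$ outside some ball $B_{R_0}$.

\subsection{Comparison near infinity and the start of the planes}

\begin{lemma}\label{lem:far}
There is no sequence $\lambda_j>0$ with $D_{\lambda_j}\ne\varnothing$ and $\inf_{D_{\lambda_j}}|x|/(1+\lambda_j)\to\infty$.
\end{lemma}

\begin{proof}
Suppose there is one. Let $\phi_j=(u-u_{\lambda_j})_+$ in $\Sigma_{\lambda_j}$, and $\phi_j=0$ elsewhere. For fixed $j$ we have $|x|^\nu\phi_j\to0$ at infinity, because the limits of $u^R$ are radial. So $|x|^\nu\phi_j$ attains a positive maximum $N_j$ at some $x_j\in D_{\lambda_j}$. Put $R_j=|x_j|$ and $\Psi_j=R_j^\nu\phi_j(R_j\,\cdot)/N_j$. Then $0\le\Psi_j\le r^{-\nu}$, and $\Psi_j=1$ at a point of $\partial B_1$.

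Since $\lambda_j/R_j\to0$, along a subsequence $u^{R_j}$ and its reflection in $\{x_n=\lambda_j/R_j\}$ converge to the same $U$. Their difference solves \eqref{eq:diff} and vanishes on that plane. So $\Psi_j$ is a weak subsolution of \eqref{eq:diff} on compact subsets of $\R^n\setminus\{0\}$. By Caccioppoli's inequality, a subsequence converges weakly in $W^{1,2}_\loc$ and strongly in $L^2_\loc$ to a subsolution $\Psi$ of \eqref{eq:lin}. We have $0\le\Psi\le r^{-\nu}$, and $\Psi=0$ in $\{x_n<0\}$. The local maximum estimate bounds the $L^2$ norm of $\Psi_j$ near $\partial B_1$ from below, so $\Psi\not\equiv0$.

Test the inequality for $\Psi$ with $\chi(r)(\theta_n)_+$, where $\chi\ge0$. Since $\Psi$ vanishes where $\theta_n<0$, we may replace $(\theta_n)_+$ by $\theta_n$. It follows that
\[
F(r)=|U'(r)|^{-1}\int_{\Sn}\Psi(r\theta)\,\theta_n\,d\theta
\]
satisfies $(WF')'\ge0$ in distributions. Thus $F$ is convex in $s$, and $0\le F\le Cr$. Lemma~\ref{lem:jacobi}(ii) gives $F\equiv0$, hence $\Psi\equiv0$, a contradiction.
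\end{proof}

\begin{lemma}\label{lem:start}
The set $D_\lambda$ is empty for all large $\lambda$.
\end{lemma}

\begin{proof}
Otherwise, by Lemma~\ref{lem:far}, there are $\lambda_j\to\infty$ and $x_j\in D_{\lambda_j}$ with $x_j/\lambda_j\to y$ and $u^{\lambda_j}\to U$. If $y_n=1$, the mean value theorem gives $\partial_nU(y)\ge0$, which is false. If $y_n>1$, choose $\rho$ with $|(y',2-y_n)|<\rho<|y|$. By the minimum principle,
\[
\inf_{B_\rho}u^{\lambda_j}\ge\min_{\partial B_\rho}u^{\lambda_j}\longrightarrow U(\rho)>U(|y|).
\]
So $x_j\notin D_{\lambda_j}$ for large $j$, a contradiction.
\end{proof}

\subsection{Strict inequality off the critical set}
Assume from now on that some $D_\lambda$ is nonempty. Then
\[
\lambda_0=\sup\{\lambda:D_\lambda\ne\varnothing\}\in(0,\infty).
\]
By continuity off $Z$ and the definition of the extension, $D_{\lambda_0}=\varnothing$. Since $D_\lambda=\varnothing$ for all $\lambda\ge\lambda_0$, we have $\partial_nu\le0$ in $\overline\Sigma_{\lambda_0}$. The connectedness argument in the next proof is of the type used by Damascelli and Sciunzi \cite{DS}.

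\begin{lemma}\label{lem:strict}
Let $x\in\overline\Sigma_{\lambda_0}$ and $\nabla u(x)\ne0$. If $x_n>\lambda_0$, then $u(x)<u_{\lambda_0}(x)$. If $x_n=\lambda_0$, then $\partial_nu(x)<0$.
\end{lemma}

\begin{proof}
Put $X=\A(\nabla u)$ and $D=\Sigma_{\lambda_0}\cap\{X\ne0\}$. The set $D$ is dense in $\Sigma_{\lambda_0}$, because $\diver X<0$. Suppose that $D$ has a bounded component $\mathcal C$. Test the equation with the Lipschitz function
\[
\zeta=\mathbf 1_{\mathcal C}\,\min\{1,(|X|/\eps-1)_+\}\,\min\{1,(x_n-\lambda_0)/\eps\}.
\]
The derivative of the last factor contributes a nonpositive term, since $X_n\le0$. Hence
\[
\int u^q\zeta\le2\int_{\mathcal C\cap\{\eps<|X|<2\eps\}}|\nabla X| .
\]
By (E), the right side tends to zero with $\eps$. The left side tends to $\int_{\mathcal C}u^q>0$, a contradiction. So every component of $D$ contains the connected set $\Sigma_{\lambda_0}\setminus\overline B_{R_0}$, and $D$ is connected.

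By Lemma~\ref{lem:strong}, either $u<u_{\lambda_0}$ in $D$ or $u\equiv u_{\lambda_0}$ in $D$. In the second case, density and lower semicontinuity give $u\equiv u_{\lambda_0}$ in $\Sigma_{\lambda_0}$. Then $u$ solves the equation in $\{x_n>0\}\cup\{x_n<2\lambda_0\}=\R^n$. By Theorem~\ref{thm:upper}(ii) it is a bubble, contrary to hypothesis. This proves the first assertion.

Suppose that $x_n=\lambda_0$ and $\partial_nu(x)=0$. Then $u$ and $u_{\lambda_0}$ have the same nonzero gradient at $x$. Near $x$ their difference solves a linear uniformly elliptic equation with smooth coefficients. This contradicts Hopf's lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sym}}
Choose $\lambda_j\uparrow\lambda_0$ with $D_{\lambda_j}\ne\varnothing$. Let $x$ be a limit point of a sequence $x_j\in D_{\lambda_j}$. If $x_n>\lambda_0$, lower semicontinuity gives $u(x)\ge u_{\lambda_0}(x)$. If $x_n=\lambda_0$, then $\partial_nu(x)\ge0$. In both cases $\nabla u(x)=0$ by Lemma~\ref{lem:strict}. So $x$ lies in the bounded open set
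\[
O=\big\{|x|<R_0,\ \ x_n>\lambda_0/2,\ \ \ell(\ell+1)|\nabla u|^p<u^{p^*}\big\}.
\]
In particular, $D_{\lambda_j}\cap\partial O=\varnothing$ for large $j$. Fix such a $j$, and write $\lambda=\lambda_j$ and $O_j=O\cap\Sigma_\lambda$. Then $u\le u_\lambda$ on $\partial O_j$. We claim that $u\le u_\lambda$ in $O_j$.

If not, $N=\sup_{O_j}(u_\lambda^{-\ell}-u^{-\ell})$ is finite and positive. The function
\[
\varphi=(u^{-\ell}+N)^{-1/\ell}
\]
satisfies $\varphi\le u_\lambda$ in $O_j$. Put $\tau=\varphi/u\in(0,1)$. Then $\nabla\varphi=\tau^{\ell+1}\nabla u$ and $\nabla\tau=-\tau(1-\tau^\ell)\nabla u/u$. Since $(\ell+1)(p-1)=q+p-1$, the product rule gives
\[
-\Delta_p\varphi=\varphi^q\,\tau^{p-1}\Big[1+(p-1)(\ell+1)(1-\tau^\ell)\frac{|\nabla u|^p}{u^{p^*}}\Big].
\]
We have $1-\tau^\ell\le\ell(1-\tau)$. So in $O_j$ the bracket is at most $1+(p-1)(1-\tau)\le\tau^{1-p}$, and therefore $-\Delta_p\varphi\le\varphi^q\le u_\lambda^q$. For some $\delta>0$ we have $\varphi+\delta\le u\le u_\lambda$ on $\partial O_j$. Lemma~\ref{lem:weak} gives $\varphi+\delta\le u_\lambda$ in $O_j$, which contradicts the definition of $N$. This proves the claim.

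Thus $D_{\lambda_j}\cap O=\varnothing$ for large $j$. No sequence $x_j\in D_{\lambda_j}$ can then have a limit point, so $\inf_{D_{\lambda_j}}|x|\to\infty$. This contradicts Lemma~\ref{lem:far}. Hence every $D_\lambda$ is empty, and $\lambda\to0$ gives the inequality in the theorem.

If a hyperplane contains $Z$, the inequality applies on both of its sides, so $u$ is symmetric about it. The reflections in such hyperplanes generate the isometries that fix $Z$ pointwise. \qed

\section{Refined asymptotics to a Fowler solution}\label{sec:asym}
We treat the origin and infinity together. Let $u$ be a solution with $u\asymp r^{-a}$ near $0$ or near $\infty$. Put $t=-\log r$ in the first case, $t=\log r$ in the second, and $v(t,\theta)=r^au$.

By (C), each sequence of translates $v(t_j+\cdot,\cdot)$ with $t_j\to\infty$ has a subsequence converging in $C^1_\loc$ to the profile of a Fowler solution. By (B), all these limits have the same energy $E=\mathcal P_1(u)/|\Sn|$. Consequently $-r^{a+1}u_r\ge c>0$ for large $t$. There the equation is uniformly elliptic and can be written as
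\begin{equation}\label{eq:cyl}
v_{tt}=\mathcal F(v,v_t,\nabla_Sv,\nabla_Sv_t,\nabla^2_Sv),
\end{equation}
with $\mathcal F$ smooth and rotation invariant. Schauder estimates bound all derivatives of $v$. After a dilation, we may assume that this holds for $t\ge-1$.

For $\mu>0$, let $X^j_\mu$ be the space of functions on $[0,\infty)\times\Sn$ with finite norm
\[
\|G\|_{j,\mu}=\sup_{t\ge0}e^{\mu t}\|G\|_{C^{j,1/2}([t,t+1]\times\Sn)} .
\]

\subsection{Exponential convergence}

\begin{lemma}\label{lem:exp}
There are a Fowler solution $U$ and $\delta\in(0,1)$ such that $r^a(u-U)\in X^2_\delta$.
\end{lemma}

\begin{proof}
Let $N(t)=\sup_{s\ge t}\operatorname{osc}_{\Sn}v(s,\cdot)$. We claim that, for some $L$, $N(t+L)\le N(t)/2$ for all $t\ge L$. If not, there are $t_j\ge j$, $s_j\ge t_j+j$, and orthogonal maps $O_j$ such that
\[
\phi_j(t,\theta)=\frac{v(s_j+t,\theta)-v(s_j+t,O_j\theta)}{N(t_j)}
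\]
satisfies $\max\phi_j(0,\cdot)>\frac12$. Also $|\phi_j|\le1$ for $t\ge-j$, and $\phi_j$ has zero spherical means. By \eqref{eq:diff}, a subsequence of $r^{-a}\phi_j$ converges to a nonzero Jacobi field at a Fowler solution. This field is bounded by $r^{-a}$ and has zero spherical means, contrary to Lemma~\ref{lem:jacobi}(ii).

So $N(t)\le Ce^{-\delta t}$ for some $\delta\in(0,1)$. Apply Schauder estimates to $v(t,\theta)-v(t,O\theta)$, and average over the orthogonal group. This gives $v-\bar v\in X^2_\delta$, where $\bar v$ is the spherical mean. Averaging \eqref{eq:cyl}, we find that
\[
\mathbf x(t)=\big(\bar v,\,(-r^{a+1}\bar u')^{p-1}\big)
\]
solves \eqref{eq:ode}, or its time reversal, up to an error $O(e^{-\delta t})$. By (B), $H(\mathbf x(t))=E+O(e^{-\delta t})$. By compactness, $\mathbf x(t)$ approaches the orbit of energy $E$.

Suppose that $E=E_*$. At the equilibrium, $H_{VV}>0$ and $\det D^2H=a^2(\ell-1)>0$. So $\mathbf x(t)$ converges to the equilibrium at the rate $e^{-\delta t/2}$.

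Suppose that $E>E_*$. The orbit has an invariant neighborhood filled by closed orbits, whose period depends smoothly on $H$. There the flow $\Phi_s$ satisfies $|D\Phi_s|\le C(1+|s|)$. Hence, for $s\ge t$ and $t$ large,
\[
\Big|\frac d{ds}\Phi_{t-s}(\mathbf x(s))\Big|\le C(1+s-t)e^{-\delta s}.
\]
The limit $\mathbf x_0(t)=\lim_{s\to\infty}\Phi_{t-s}(\mathbf x(s))$ is an exact trajectory of energy $E$, and $|\mathbf x(t)-\mathbf x_0(t)|\le Ce^{-\delta t}$.

In both cases $r^a(u-U)$ decays exponentially for some Fowler solution $U$. Schauder estimates complete the proof.
\end{proof}

\subsection{A lower bound for the Floquet exponents}
Let $g=-r^{a+1}U'$, a positive periodic function of $t$, and put
\[
G=g^{(p-2)/2}\,r^a(u-U),\qquad h_0=r^{-1}g^{p/2},\qquad \mathcal V=\partial_t^2h_0/h_0 .
\]
In the variable $t$, equation \eqref{eq:mode} reads $\partial_t(h_0^2F_t)=\sigma_kh_0^2F$, and $u-U=|U'|F$ corresponds to $G=h_0F$. So \eqref{eq:cyl} takes the form
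\begin{equation}\label{eq:G}
\mathcal LG:=G_{tt}+\frac{\Delta_SG+(n-1)G}{p-1}-\mathcal V(t)G=\mathcal N(G).
\end{equation}
Here $\mathcal N$ is smooth, periodic in $t$, rotation invariant, and at least quadratic in $G$ and its derivatives up to order two. On harmonics of degree $k$, the equation $\mathcal LG=0$ becomes
\begin{equation}\label{eq:hill}
G''=(\mathcal V+\sigma_k)G .
\end{equation}
In the rest of this subsection, primes on functions of $t$ denote $t$-derivatives. Let $T$ be the period of $r^aU$. If $r^aU$ is constant, then $\mathcal V=1$ and $\mathcal V+\sigma_0=-b$, and we take $T=2\pi/\sqrt b$. Periodic will mean $T$-periodic, and $\langle\cdot\rangle$ denotes the mean over a period.

For $k=0$, equation \eqref{eq:hill} has a nonzero periodic solution. It is the dilation field if $r^aU$ is nonconstant, and $\cos(\sqrt b\,t)$ otherwise. Since the monodromy has determinant one, every solution has the form $P_1+tP_2$ with $P_1,P_2$ periodic.

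The next inequality is analogous to one for the rotation number of a Schr\"odinger operator; see Deift and Simon \cite{DeS}.

\begin{lemma}\label{lem:floquet}
For $k\ge1$, equation \eqref{eq:hill} has solutions $G_k^\pm=e^{\pm\rho_kt}P_k^\pm$ with $P_k^\pm$ positive and periodic. Moreover $\rho_1=1$ and
\[
\rho_k\ge\sqrt{1+\sigma_k}\ge\sqrt{\tfrac{n+p}{p-1}}\qquad(k\ge2).
\]
If $r^aU$ is constant, then $\rho_k=\sqrt{1+\sigma_k}$.
\end{lemma}

\begin{proof}
For $k=1$, the two solutions of \eqref{eq:mode} are $F=1$ and $F=\Lambda$. Since $\Lambda=\int_0^rs\,g^{-p}\,ds$ is $r^2$ times a positive periodic function of $t$, the functions $h_0$ and $h_0\Lambda$ have the stated form with $\rho_1=1$.

Let $k\ge2$, $\sigma=\sigma_k>0$ and $z_0=h_0'/h_0$. Then $z_0$ is periodic, $|\langle z_0\rangle|=1$, and $\mathcal V=z_0'+z_0^2$. The function $\exp\int(z_0+y)$ solves \eqref{eq:hill} exactly when
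\[
y'=\sigma-2z_0y-y^2 .
\]
For large $K$, the interval $[0,K]$ is forward invariant for this equation, and $[-K,0]$ is backward invariant. Fixed points of the period map give periodic solutions $y_+>0>y_-$. Let $G^\pm$ be the corresponding positive solutions of \eqref{eq:hill}, scaled so that their Wronskian $G^+G^-(y_+-y_-)$ equals $2$.

Then $\psi=(G^+G^-)^{1/2}$ is periodic. Hence $G^\pm=e^{\pm\rho t}P^\pm$, with $\rho=\frac12\langle y_+-y_-\rangle=\langle\psi^{-2}\rangle$. Differentiating $\psi'/\psi=z_0+\frac12(y_++y_-)$ gives
\[
\psi''=(\mathcal V+\sigma)\psi-\psi^{-3}.
\]
Multiply by $\psi$, average, and use the Cauchy--Schwarz inequality in each term:
\[
\rho=\Big\langle\psi^2\Big(\frac{\psi'}\psi-z_0\Big)^2\Big\rangle+\sigma\langle\psi^2\rangle
\ge\frac{\langle\psi'/\psi-z_0\rangle^2+\sigma}{\langle\psi^{-2}\rangle}=\frac{1+\sigma}\rho .
\]
Finally, $1+\sigma_2=(n+p)/(p-1)$. The last assertion follows from $\mathcal V=1$.
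\end{proof}

\subsection{The linear problem on the half-cylinder}

\begin{lemma}\label{lem:linear}
Let $\mu>0$ be different from every $\rho_k$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item The operator $\mathcal L$ has a bounded right inverse $\mathcal G:X^0_\mu\to X^2_\mu$.
\item If $G\in X^2_\delta$ for some $\delta>0$ and $\mathcal LG\in X^0_\mu$, then there are spherical harmonics $Y_k$ of degree $k$ such that
\[
G-\sum_{k\ge1,\ \rho_k<\mu}G_k^-(t)Y_k(\theta)\in X^2_\mu .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $K\ge1$ with $\mathcal V+\sigma_K\ge\mu^2+1$, and consider $\mathcal LG=f\in X^0_\mu$. Let $y(t)$ be the $L^2(\Sn)$ norm of the part of $G(t,\cdot)$ of degree at least $K$. Then, in distributions,
\[
y''\ge(\mu^2+1)y-C\|f\|_{0,\mu}e^{-\mu t}.
\]
If $y$ is bounded, the maximum principle gives $y\le(y(0)+C\|f\|_{0,\mu})e^{-\mu t}$. In (ii) this applies directly. In (i) we construct this part of $G$, with zero values at $t=0$, by the Lax--Milgram theorem; the operator $-\mathcal L$ is coercive on these degrees.

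For a component $f_k$ of degree $1\le k<K$, normalize the Wronskian of $G_k^\pm$ to be $2$. A particular solution is
\[
-\frac12G_k^+(t)\int_t^\infty G_k^-f_k-\frac12G_k^-(t)\int_{t_k}^tG_k^+f_k ,
\]
where $t_k=0$ if $\rho_k>\mu$ and $t_k=\infty$ if $\rho_k<\mu$. It is $O(e^{-\mu t})$. For $k=0$, variation of constants from $t=\infty$ gives a solution with the same bound, since the homogeneous solutions grow at most linearly. In (ii), each component of $G$ differs from the particular solution by a decaying homogeneous solution. This is a multiple of $G_k^-$ if $k\ge1$, and is zero if $k=0$. Schauder estimates turn the $L^2$ bounds into bounds in $X^2_\mu$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:asym} and~\ref{thm:ext}}
\emph{The expansion.} In Theorem~\ref{thm:asym} we have $u\asymp r^{-a}$ by (C). In Theorem~\ref{thm:ext}, Proposition~\ref{prop:infty} gives either the first alternative or $u\asymp r^{-a}$. So this section applies, and $G\in X^2_\delta$ by Lemma~\ref{lem:exp}.

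Whenever $G\in X^2_\mu$, we have $\mathcal N(G)\in X^0_{2\mu}$. Finitely many applications of Lemma~\ref{lem:linear}(ii) therefore give $G\in X^2_1$, and then $\mathcal LG\in X^0_2$.

Choose $\mu\in[\beta,2]$ different from every $\rho_k$. This is clearly possible if $\beta<2$. If $\beta=2$, then $\rho_k>2$ for all $k\ge2$ by Lemma~\ref{lem:floquet}, and we take $\mu=2$. Since $\rho_k\ge\beta$ for $k\geq2$, Lemma~\ref{lem:linear}(ii) gives
\[
G=G_1^-(t)Y_1(\theta)+O(e^{-\beta t}).
\]
At the origin, $G_1^-$ is a multiple of $h_0\Lambda$, and we obtain \eqref{eq:refined}. At infinity, $G_1^-$ is a multiple of $h_0$. So, for some $x_0\in\R^n$,
\[
u=U(r)-U'(r)\,x_0\cdot\theta+O(r^{-a-\beta})=U(|x-x_0|)+O(r^{-a-\beta}).
\]

\medskip\noindent\emph{Optimality.} For $p=2$, solutions with prescribed asymptotics were constructed in \cite{HanLi}; a contraction argument suffices here. Fix a Fowler solution $U$, a spherical harmonic $Y\neq0$ of degree $k\ge1$, and $\mu\in(\rho_k,2\rho_k)$ different from every $\rho_i$. For small $G_1,G_2\in X^2_{\rho_k}$,
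\[
\|\mathcal N(G_1)-\mathcal N(G_2)\|_{0,\mu}\le C\big(\|G_1\|_{2,\rho_k}+\|G_2\|_{2,\rho_k}\big)\|G_1-G_2\|_{2,\rho_k}.
\]
So for small $\eps>0$ the map $\widetilde G\mapsto\mathcal G\mathcal N(\eps G_k^-Y+\widetilde G)$ is a contraction of the closed ball of radius $\eps$ in $X^2_\mu$. Its fixed point gives a solution of \eqref{eq:G}. With $t=-\log r$, this is a positive solution $u$ in $B_1\setminus\{0\}$ for which
\[
G=\eps G_k^-Y+O(e^{-\mu t}).
\]
For $k=1$ we get $\xi\ne0$. The oscillation of $u$ on $\partial B_r$ is then comparable to $r^{1-a}$, so no radial function approximates $u$ with relative error $o(r)$.

Now let $3p>n+4$, and take $U=a^ar^{-a}$ and $k=2$. Then $\rho_2=\beta$, and the component of $u$ of degree two has the exact order $r^{\beta-a}$. The two explicit terms in \eqref{eq:refined} have degrees zero and one, so $\beta$ cannot be increased. \qed

\subsection{Expansion to every order}
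Let $\mathcal I$ be the set of all finite nonempty sums of the numbers $\rho_k$, repetitions allowed. By Lemma~\ref{lem:floquet}, it is a discrete subset of $[1,\infty)$. A \emph{model term} is a function
\[
t^je^{-\mu t}P(t)Y(\theta),
\]
where $j\ge0$ is an integer, $\mu\in\mathcal I$, $P$ is smooth and periodic, and $Y$ is a spherical harmonic.

\begin{theorem}[Complete expansion]\label{thm:full}
Let $u$ and $U$ be as in Theorem~\ref{thm:asym}, or as in the second alternative of Theorem~\ref{thm:ext}. For every $N>0$ there is a finite sum $S$ of model terms such that
\[
r^a(u-U)=S+O(e^{-Nt})\qquad\text{as }t=|\log r|\to\infty .
\]
\end{theorem}

\begin{proof}
Let $\mathcal M$ be the span of the model terms. Since $g$ is periodic, it suffices to expand $G$. We have $G\in X^2_\delta$ and $\mathcal M\subset X^2_\delta$. The space $\mathcal M$ has two closure properties.

First, each Taylor polynomial $\mathcal N_J$ of $\mathcal N$ maps $\mathcal M$ into $\mathcal M$. Indeed, by the form of $\Delta_p$ in polar coordinates, $\mathcal N_J(S)$ is a polynomial with periodic coefficients and no constant term in
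\[
S,\quad S_t,\quad S_{tt},\quad \Delta_SS,\quad |\nabla_SS|^2,\quad \nabla_SS\cdot\nabla_SS_t,\quad \nabla_SS\cdot\nabla_S|\nabla_SS|^2 .
\]
These operations preserve polynomials on the sphere, and $\mathcal I$ is closed under addition.

Second, $\mathcal L$ maps $\mathcal M$ onto $\mathcal M$. This follows from variation of constants in each degree. For any real $\lambda$, the function $t^je^{\lambda t}P(t)$ has a primitive that is a finite sum of functions of the same form with the same $\lambda$.

Suppose now that $G-S\in X^2_\mu$ for some $S\in\mathcal M$; this holds with $S=0$ and $\mu=\delta$. For large $J$ we have $\mathcal N(G)-\mathcal N_J(S)\in X^0_{\mu+\delta}$. Choose $S_1\in\mathcal M$ with $\mathcal LS_1=\mathcal N_J(S)$. Apply Lemma~\ref{lem:linear}(ii) to $G-S_1$, with an exponent in $(\mu+\delta/2,\mu+\delta)$ different from every $\rho_k$. It gives $S_2\in\mathcal M$ with $G-S_2\in X^2_{\mu+\delta/2}$. Iterating proves the theorem.
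\end{proof}

\end{document}
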